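\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{$k$-SAT with an Excluded Complete Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CNF formula with a planar incidence graph is satisfiable as soon as every clause has four distinct variables, whereas three variables per clause give an NP-complete problem.
We ask where this change happens when the incidence graph is only required to have no $K_t$ minor.

We prove that every such formula with at least $t+28$ variables per clause is satisfiable, and that a satisfying assignment can be found in expected polynomial time, with a polynomial that does not depend on~$t$.
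Equivalently, the incidence graph of every unsatisfiable $k$-CNF formula has a complete minor of order at least $k-28$.
This Hadwiger-type theorem is optimal up to the additive constant: for $t\ge5$ and $t-2$ variables per clause, the problem is NP-complete, even for monotone formulas.

If the variables range over domains of size at least $2^{20}$, we obtain the exact threshold, $t-1$, for every~$t$.
If $K_t$ is excluded only as a subdivision, the threshold for Boolean formulas moves to $t+\Theta(\log t)$.
\end{abstract}

\section{Introduction}
Let $\phi$ be a Boolean formula in conjunctive normal form, in which no variable appears twice in the same clause.
The \emph{width} of a clause is the number of its variables, and we say that $\phi$ has \emph{width at least $k$} if all its clauses do.
The \emph{incidence graph} $G_\phi$ is the bipartite graph that joins each clause to its variables, regardless of their signs.
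Lichtenstein~\cite{lichtenstein} proved that 3-SAT is NP-complete when $G_\phi$ is planar, and Mansfield~\cite{mansfield} proved this for clauses of width exactly three.
Pilz~\cite[Section~4]{pilz} showed that one more variable per clause removes the difficulty altogether: a formula of width at least four with a planar incidence graph is always satisfiable.
For \emph{monotone} formulas, in which the literals of each clause have the same sign, he showed that width three is enough.

Planar graphs have no $K_5$ minor.
(A graph has a \emph{$K_t$ minor} if it contains $t$ disjoint connected vertex sets, the \emph{branch sets}, with an edge between any two of them.)
This suggests the following family of problems.

\begin{definition}[\textsc{$K_t$-Minor-Free $k$-SAT}]
Let $\phi$ be a formula whose clauses have width exactly~$k$ and whose incidence graph has no $K_t$ minor.
The \textsc{$K_t$-Minor-Free $k$-SAT} problem asks whether $\phi$ is satisfiable.
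For $t\ge 3$, we denote by $\kappa(t)$ the largest $k$ for which this problem has an unsatisfiable instance.
\end{definition}

Deleting literals preserves unsatisfiability, so it makes no difference for $\kappa(t)$ whether the width is exactly $k$ or at least~$k$.
The formula that consists of all $2^k$ clauses on $k$ variables is unsatisfiable.
Its incidence graph has no $K_{k+2}$ minor, since at most $k$ branch sets contain a variable and at most one does not.
Hence $\kappa(t)\ge t-2$.

The proof for planar formulas uses Euler's formula and Hall's theorem to give every clause a variable of its own.
Such a matching may fail to exist already for $t=5$ and width four.%
\footnote{Take three variables $a_1,a_2,a_3$ and four groups, each with two further variables and three clauses.
The $i$th clause of a group contains the two variables of the group and the two $a_j$ with $j\ne i$.
There are 12 clauses and 11 variables.
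The incidence graph lies in a graph obtained by gluing octahedra and copies of $K_4$ along triangles, so it has no $K_5$ minor.}
For large $t$, graphs without a $K_t$ minor can have average degree of order $t\sqrt{\log t}$~\cite{kostochka,thomason}.
The sparsity arguments developed for defective coloring~\cite{ekkos,oow}, combined with the Lov\'asz Local Lemma, nevertheless give $\kappa(t)\le t+O(\log t)$.
We carry this out in Section~\ref{sec_subdivisions}.
These arguments only use the absence of a subdivision of $K_t$, and we will see that under this weaker assumption the logarithmic term is necessary.

We are not aware of an earlier bound on $\kappa(t)$ for general~$t$.
Karve and Hirani~\cite{karve} characterized the simple graphs that support an unsatisfiable 2-CNF formula.
On the graph-theoretic side, the closest results are the edge bound of Norin and Postle~\cite{norin_postle} for unbalanced bipartite graphs without a $K_t$ minor, and the theorem of Chudnovsky, Scott, Seymour, and Spirkl~\cite{csss} that a bipartite graph has a $K_6$ minor if every vertex in its larger part has degree at least six.
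Steiner~\cite{steiner_hyper} studied colorings of hypergraphs with excluded minors, using a different notion of minor.

\subsection{Motivation}
Whoever restricts SAT in order to simplify a reduction needs to know whether any unsatisfiable instance is left.
For restrictions on the number of occurrences of a variable, this is well understood.
Following Tovey~\cite{tovey}, Kratochv\'il, Savick\'y, and Tuza~\cite{kst} showed that $k$-SAT jumps from trivial to NP-complete at a single threshold, and Gebauer, Szab\'o, and Tardos~\cite{gst} located this threshold asymptotically.
We provide the corresponding picture for excluded complete minors.
Here a variable may occur in arbitrarily many clauses, so the Local Lemma does not apply directly.

A second motivation is Hadwiger's conjecture~\cite{hadwiger}, which asserts that a graph that cannot be colored with $k$ colors has a $K_{k+1}$ minor.
Our question is its analog for satisfiability: does an unsatisfiable formula of width $k$ have a $K_{k+1}$ minor?
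For coloring, recent preprints report a linear bound~\cite{openai_linear} and a counterexample to the exact statement~\cite{openai_counter}.
As the signs in a formula are chosen by an adversary, our setting resembles list coloring, where a factor of at least $2-o(1)$ is lost~\cite{steiner_list}.
For satisfiability, it turns out that at most an additive constant is lost.

\subsection{Results}
Our main result is that
\[
t-2\;\le\;\kappa(t)\;\le\; t+27\qquad\text{for all } t\ge 3 .
\]
It is proved in Section~\ref{sec_main}.
The upper bound follows from a statement about bipartite graphs (Theorem~\ref{thm_shrink}) that takes over the role of Hall's theorem in the planar case.
That statement already holds for clauses of width $t-1$, and its constants do not depend on~$t$.

In Section~\ref{sec_variants}, we derive the exact bound for variables with large domains, and we treat monotone formulas, 2-colorings of hypergraphs, and excluded subdivisions.
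Table~\ref{tbl_overview} lists the thresholds.
In Section~\ref{sec_hardness}, we show that for $t\ge5$ the problem is NP-complete for all $3\le k\le\kappa(t)$, so that there is no intermediate regime.
We do not determine $\kappa(t)$ exactly; we show that $\kappa(t)-t$ is eventually constant, and we conjecture that it always equals $-2$.

\begin{table}[ht]
\small
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Unsatisfiable instances for: & Always satisfiable for: \\ \hline\hline
Planar & $k\le 3$~\cite{mansfield} & $k\ge4$~\cite{pilz} \\ \hline
Planar, monotone & $k\le 2$ & $k\ge3$~\cite{pilz} \\ \hline
No $K_t$ minor & $k\le t-2$ & $k\ge t+28$ (Thm.~\ref{thm_main}) \\ \hline
No $K_t$ minor, monotone & $k\le t-2$ (Thm.~\ref{thm_monotone}) & $k\ge t+28$ (Thm.~\ref{thm_main}) \\ \hline
No $K_t$ minor, domain size $\ge 2^{20}$ & $k\le t-2$ & $k\ge t-1$ (Thm.~\ref{thm_large}) \\ \hline
No subdivision of $K_t$ & $k\le t+\frac12\log t-O(1)$ & $k\ge t+O(\log t)$ (Thm.~\ref{thm_subdivision}) \\ \hline
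\end{tabular}
\caption{Thresholds for the clause width $k$.}
\label{tbl_overview}
\end{table}

\section{Satisfiability of \textsc{$K_t$-Minor-Free $k$-SAT}}\label{sec_main}
We will select a part of each clause, in such a way that the Local Lemma applies to the selected parts.
Short parts are hard to satisfy and long parts overlap a lot, so the sizes of the parts have to adapt to the graph.
We first describe what an obstruction to such a selection looks like, and show that it contains a large complete minor.

All bipartite graphs have parts $B$ and $C$, whose elements we call variables and clauses.
We write $N(\cdot)$ for neighborhoods, and logarithms are binary.

\begin{definition}[Pyramid]
Let $h\ge1$ be an integer and let $W\ge 2^{16}$ be a real number.
An \emph{$(h,W)$-pyramid} is a bipartite graph with positive real weights $w(v)$, $v\in B$, that has the following properties.
\begin{enumerate}
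\item[(P1)] Every clause has exactly $h$ neighbors.
\item[(P2)] If $v_1,\dots,v_h$ are the neighbors of a clause in order of non-decreasing weight, then $w(v_i)\ge\max\{W,\,2^{i/2}/W\}$ for all~$i$.
\item[(P3)] $\displaystyle\sum_{v\in B}\Bigl(w(v)+\frac{\deg(v)}{w(v)}\Bigr)<|C|$.
\end{enumerate}
\end{definition}

We record two consequences of (P1) and (P2).
First, if $i$ neighbors of a clause have weight at most~$x$, then $2^{i/2}/W\le x$.
Thus,
\begin{equation}\label{eqn_light}
\text{for $x\ge W$, a clause has at most $4\log x$ neighbors of weight at most $x$.}
\end{equation}
Second, $w(v_i)\ge W^{2/3}(2^{i/2}/W)^{1/3}=W^{1/3}2^{i/6}$.
Since $W^{1/3}>40$ and $\sum_{i\ge1}2^{-i/6}<9$, the reciprocal weights of the neighbors of a clause sum to less than $1/2$.
Adding this up over all clauses, we see that
\begin{equation}\label{eqn_half}
\text{(P3) holds whenever } C\neq\emptyset \text{ and } \sum_{v\in B}w(v)\le |C|/2 .
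\end{equation}

The proof of the next lemma starts with a weighted form of Mader's contraction argument~\cite{mader}.
Its main step is a second reduction, which merges pairs of dissimilar clauses.
This loses most of the clauses, but it increases the weights by far more.

\begin{lemma}\label{lem_pyramid}
Every $(h,W)$-pyramid has a $K_{h+1}$ minor.
\end{lemma}
\begin{proof}
Fix $h$, and consider a counterexample with as few vertices as possible, over all $W\ge2^{16}$.
It has no isolated variable, so all weights are at least~$W$.
If $w(v)<\sqrt{\deg(v)}$, we raise $w(v)$ to $\sqrt{\deg(v)}$.
This preserves (P2) and decreases the left side of (P3).
We may therefore assume that
\begin{equation}\label{eqn_degree}
\deg(v)\le w(v)^2\qquad\text{for all } v\in B .
\end{equation}

\medskip\noindent
\emph{Claim 1. If two variables $u,v$ with $w(u)\le w(v)$ have a common neighbor, then they have more than $w(u)$ common neighbors.}

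Suppose not.
Contract $u$, $v$, and one common neighbor into a new variable $z$ of weight $w(v)$.
Delete the other common neighbors, as well as the edges between $z$ and other variables.
Each remaining clause was adjacent to at most one of $u$ and~$v$.
It therefore still has $h$ neighbors, and their weights have not decreased, so (P1) and (P2) hold.
The term of $z$ in (P3) is at most $w(v)+\deg(v)/w(v)+\deg(u)/w(u)$, and no other term increases.
So the left side of (P3) drops by at least $w(u)$, while the right side drops by at most $w(u)$.
We have found a smaller pyramid as a minor, a contradiction.

\medskip
Call a variable $v$ \emph{mixed} if it has two neighbors $c,d$ with $|N(c)\setminus N(d)|\ge 40\log w(v)$.

\medskip\noindent
\emph{Claim 2. Some clause has no mixed neighbor.}

Suppose that every clause has a mixed neighbor.
For $x\in\{W,2W,4W,\dots\}$, let $M_x$ be the set of mixed variables $v$ with $x\le w(v)<2x$.
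By~\eqref{eqn_degree}, we have $|C|\le\sum_x 4x^2|M_x|$.
As $\sum_x 4/x=8/W<1$, there is an $x$ with $|M_x|\ge|C|/x^3$.
Fix this~$x$.

For each $v\in M_x$, choose two clauses $c_v,d_v$ that show that $v$ is mixed, and consider the path $c_v\,v\,d_v$.
If the path of $u\in M_x$ meets the path of $v$, then $u$ is adjacent to $c_v$ or to $d_v$.
By~\eqref{eqn_light}, each path therefore meets at most $8\log(2x)$ of the paths, itself included.
Choosing greedily, we get a family $C'$ of pairwise disjoint paths with
\begin{equation}\label{eqn_paths}
|C'|\ge\frac{|C|}{8x^3\log(2x)}\ge\frac{2|C|}{x^4}.
\end{equation}

Consider a path $c_v\,v\,d_v$ in $C'$.
The set $U_v=N(c_v)\cup N(d_v)$ has at least $h+40\log x$ elements.
Let $U'_v$ consist of its $h$ heaviest elements, with ties broken arbitrarily.
One of $c_v$ and $d_v$ has at least $20\log x$ neighbors in $U_v\setminus U'_v$, and none of these is heavier than an element of $U'_v$.
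By (P2),
\begin{equation}\label{eqn_heavy}
w(u)\ge 2^{10\log x}/W\ge x^9\qquad\text{for all } u\in U'_v .
\end{equation}
In particular, $U'_v$ is disjoint from $M_x$.

We now form a minor with variable set $B\setminus M_x$.
Each path $c_v\,v\,d_v$ in $C'$ is contracted into a single clause, of which we keep only the edges to $U'_v$.
All other clauses, and the remaining elements of $M_x$, are deleted.
We divide all weights by $x^4$, and verify that the result is an $(h,x^5)$-pyramid.
Property (P1) is clear.
By~\eqref{eqn_heavy}, the neighbors of every clause have new weight at least $x^5$.
As $U'_v$ consists of the $h$ heaviest elements of a superset of $N(c_v)$, its $i$th lightest element is at least as heavy as the $i$th lightest element of $N(c_v)$.
The new weight of this element is thus at least $2^{i/2}/(Wx^4)\ge 2^{i/2}/x^5$, which gives (P2).
Finally, the new weights sum to less than $|C|/x^4\le|C'|/2$ by~\eqref{eqn_paths}, so (P3) follows from~\eqref{eqn_half}.
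This pyramid has fewer vertices than the original one, a contradiction.

\medskip
Let $c$ be a clause without a mixed neighbor, and let $v_1,\dots,v_h$ be its neighbors in order of non-decreasing weight.
For $i=1,\dots,h-1$ in turn, we choose a set $D_i\subseteq N(v_i)$ of at most $40\log w(v_i)+1$ clauses such that every $v_j$ with $j>i$ has a neighbor in $D_i$.
The sets will be pairwise disjoint and will avoid~$c$.

Consider step $i$, and put $L=\log w(v_i)\ge16$.
By~\eqref{eqn_light}, $i\le 4L$.
As long as we respect the size bounds, the number of clauses used up to the end of this step, including $c$, is at most
\[
1+4L(40L+1)\le 256L^2\le 2^L=w(v_i).
\]
By Claim~1, $v_i$ thus has an unused common neighbor with each $v_j$, $j>i$, at every moment of this step.
We first put an unused common neighbor $d$ of $v_i$ and $v_{i+1}$ into $D_i$.
Since $v_i$ is not mixed, fewer than $40L$ neighbors of $c$ are non-adjacent to~$d$.
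For each such neighbor $v_j$ with $j>i$, we add an unused common neighbor of $v_i$ and $v_j$ to $D_i$.
This completes the step within the size bound.

The sets $\{v_i\}\cup D_i$ for $i<h$, together with $\{v_h\}$ and $\{c\}$, are the branch sets of a $K_{h+1}$ minor.
So the pyramid is not a counterexample.
\end{proof}

We can now select the parts of the clauses.
For $r=1$, the following theorem is a weighted substitute for a matching that covers the clauses.

\begin{theorem}\label{thm_shrink}
Let $t\ge2$ and $r\ge1$ be integers, and let $G$ be a bipartite graph without a $K_t$ minor in which every clause has degree at least $t-2+r$.
Then there are sets $S_c\subseteq N(c)$ with $|S_c|\ge r$, for $c\in C$, such that every variable $v$ satisfies
\[
\sum_{c\,:\,v\in S_c}(2/3)^{|S_c|-r}\;\le\;2^{18}\,r .
\]
\end{theorem}
\begin{proof}
We may assume $C\ne\emptyset$.
Put $h=t-1$ and $W=2^{16}$.
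An \emph{option} is a pair $(c,S)$ with $S\subseteq N(c)$ and $|S|\ge r$.
It puts a \emph{load} of $a(S)=(2/3)^{|S|-r}$ on each variable of~$S$.
Let $\alpha_i=i(2/3)^{i-1}$.
We will use that
\[
\alpha_i\le\frac43,\qquad
\sum_{i\ge1}\alpha_i2^{i/2}=\frac{\sqrt2}{(1-2\sqrt2/3)^2}<433,
\]
and that $|S|\,a(S)\le r\alpha_i$ if $|S|=r+i-1$.

We first show that the options are cheap for any prices $y\colon B\to\mathbb{R}_{\ge0}$.
Let $z_c$ be the minimum of $a(S)\sum_{v\in S}y(v)$ over all options $(c,S)$.
We claim that
\begin{equation}\label{eqn_prices}
\sum_{c\in C}z_c\le 3Wr\sum_{v\in B}y(v).
\end{equation}
Sort the neighbors of $c$ by non-decreasing price, and for $1\le i\le h$ let $v_{c,i}$ be the one in position $r+i-1$.
The option formed by the first $r+i-1$ neighbors shows that $z_c\le r\alpha_i\,y(v_{c,i})$.
For a real number $\tau>0$, define
\[
C_\tau=\{c: z_c\ge\tau\},\qquad
I_\tau(v)=\{i\in\{1,\dots,h\}: r\alpha_i\,y(v)\ge\tau\},\qquad
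B_\tau=\{v: I_\tau(v)\ne\emptyset\},
\]
and give $v\in B_\tau$ the weight $w_\tau(v)=W+\sum_{i\in I_\tau(v)}2^{i/2}/W$.
Join each $c\in C_\tau$ to $v_{c,1},\dots,v_{c,h}$.
We have $i\in I_\tau(v_{c,i})$, and $w_\tau(v)$ is a non-decreasing function of $y(v)$.
So this is a subgraph of $G$ on $B_\tau\cup C_\tau$ that satisfies (P1) and (P2).
By Lemma~\ref{lem_pyramid}, it is not a pyramid, and hence \eqref{eqn_half} gives $|C_\tau|\le2\sum_{v\in B_\tau}w_\tau(v)$.
A variable $v$ belongs to $B_\tau$ only if $\tau\le\frac43r\,y(v)$, and $i\in I_\tau(v)$ only if $\tau\le r\alpha_i\,y(v)$.
Integrating over $\tau$, we obtain
\[
\sum_{c\in C}z_c=\int_0^\infty|C_\tau|\,d\tau
\le 2\sum_{v\in B}r\,y(v)\Bigl(\frac{4W}{3}+\frac{433}{W}\Bigr),
\]
which implies~\eqref{eqn_prices}.

By the minimax theorem, \eqref{eqn_prices} yields a fractional solution.
That is, there are values $\lambda(c,S)\ge0$ that sum to $1$ over the options of each clause, such that the load $\sum_{(c,S):\,v\in S}\lambda(c,S)a(S)$ of every variable $v$ is at most $3Wr$.

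We round this solution by the method of Beck and Fiala~\cite{beck_fiala}.
Put $\Delta=4r/3$, so that $|S|\,a(S)\le\Delta$ for every option.
Call an option \emph{open} if its value lies strictly between $0$ and $1$, and suppose that there are $f>0$ open options.
At most $f/2$ clauses have an open option.
Call a variable \emph{critical} if the numbers $a(S)$ of the open options that contain it sum to more than $2\Delta$.
Fewer than $f/2$ variables are critical.
Now let the open options vary in $[0,1]$, while keeping the sum at each clause and the load of each critical variable fixed.
These are fewer than $f$ linear equations, so a vertex of the resulting non-empty polytope has fewer than $f$ open options.
We move to such a vertex and repeat until no option is open.

The load of a variable does not change while the variable is critical.
Once it is not critical, it never becomes critical again, and its load grows by at most $2\Delta$ in total.
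In the end, every clause has exactly one option of value~$1$, and all loads are at most $3Wr+8r/3\le2^{18}r$.
\end{proof}

It remains to apply the Local Lemma of Erd\H{o}s and Lov\'asz~\cite{erdos_lovasz}, which we use in the form given by Moser and Tardos.

\begin{lemma}[\cite{moser_tardos}]\label{lem_lll}
Consider finitely many independent random variables and finitely many events $A_c$, where $A_c$ is determined by the variables in a set $S_c$.
Suppose that there are numbers $0<x_c<1$ such that
\[
\Pr[A_c]\le x_c\prod_{d\ne c\,:\,S_d\cap S_c\ne\emptyset}(1-x_d)\qquad\text{for all } c .
\]
Then some outcome avoids all the events.
Repeatedly resampling the variables of an event that occurs finds such an outcome after at most $\sum_c x_c/(1-x_c)$ resamplings in expectation.
\end{lemma}

For later use, we allow more general constraints than clauses.
In a \emph{constraint system}, each variable has a finite domain, and each constraint consists of a set of variables and a list of forbidden assignments to them.
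A \emph{solution} is an assignment to all variables that avoids all forbidden ones.
Width and incidence graph are defined as for formulas.

\begin{lemma}\label{lem_general}
Let $t,q\ge2$ and $\ell,r\ge1$ be integers with
\begin{equation}\label{eqn_condition}
2^{18}\,\ell\, r(r+1)(1+1/r)^r\le q^r .
\end{equation}
Consider a constraint system whose incidence graph has no $K_t$ minor.
If all domains have size at least $q$, and every constraint has width at least $t-2+r$ and forbids at most $\ell$ assignments, then the system has a solution.
\end{lemma}
\begin{proof}
Take the sets $S_c$ of Theorem~\ref{thm_shrink}, and assign the variables independently and uniformly at random.
Let $A_c$ be the event that the assignment agrees on $S_c$ with one of the assignments forbidden by~$c$.
Then $\Pr[A_c]\le\ell q^{-|S_c|}$, and an assignment that avoids all $A_c$ is a solution.

Put $p=(1+1/r)/q$ and $x_c=\ell p^{|S_c|}$.
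We have $p\le2/3$, because \eqref{eqn_condition} forces $r\ge3$ if $q=2$.
By Theorem~\ref{thm_shrink} and~\eqref{eqn_condition}, every variable $v$ satisfies
\[
\sum_{c\,:\,v\in S_c}x_c\le\ell p^r\cdot2^{18}r\le\frac1{r+1}.
\]
In particular, $x_c\le1/2$ for all~$c$.
Moreover,
\[
x_c\prod_{d\ne c\,:\,S_d\cap S_c\ne\emptyset}(1-x_d)
\ \ge\ x_c\prod_{v\in S_c}\Bigl(1-\sum_{d\,:\,v\in S_d}x_d\Bigr)
\ \ge\ x_c\Bigl(\frac r{r+1}\Bigr)^{|S_c|}=\ell q^{-|S_c|}.
\]
So Lemma~\ref{lem_lll} applies.
\end{proof}

A formula is a constraint system with $q=2$ and $\ell=1$.
For these values, \eqref{eqn_condition} holds with $r=30$, since $30\cdot31\cdot e<2^{12}$.
This proves the main theorem.

\begin{theorem}\label{thm_main}
Every CNF formula of width at least $t+28$ whose incidence graph has no $K_t$ minor is satisfiable.
\end{theorem}

\paragraph*{A note on the running time.}
The proof gives an algorithm that does not need to know $t$, and whose expected running time is polynomial in the size of the formula.
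The only issue is that a wide clause has exponentially many options.
To find the fractional solution, we use a linear program with an unknown $\lambda_{c,s}$ for each clause $c$ and each size $s\ge r$, and with unknowns $0\le\mu_{c,s,v}\le\lambda_{c,s}$ for $v\in N(c)$.
The conditions are
\[
\sum_s\lambda_{c,s}=1,\qquad
\sum_{v\in N(c)}\mu_{c,s,v}=s\lambda_{c,s},\qquad
\sum_{c,s}(2/3)^{s-r}\mu_{c,s,v}\le3\cdot2^{16}r .
\]
The fractional solution in the proof of Theorem~\ref{thm_shrink} shows that this program is feasible.
Conversely, a vector in $[0,1]^{N(c)}$ with coordinate sum $s$ can be written in polynomial time as a convex combination of incidence vectors of $s$-element sets.
So we get a fractional solution with polynomially many non-zero values.
Each rounding step computes a vertex of a polytope whose equations involve only the initial loads and the options already fixed to $0$ or~$1$, so the numbers keep polynomial size.
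Finally, Lemma~\ref{lem_lll} needs at most $|C|$ resamplings in expectation.

\section{Further variants}\label{sec_variants}
The constant in Theorem~\ref{thm_main} is only needed to pay for the factor $2^{18}$ in Theorem~\ref{thm_shrink}.
We now look at other kinds of constraints, and at a weaker restriction on the graph.

\subsection{Large domains}
If the domains are large enough, a single variable pays for this factor, and the analog of Hadwiger's conjecture holds exactly.

\begin{theorem}\label{thm_large}
Consider a constraint system in which every constraint has width at least $k\ge1$ and forbids at most $\ell\ge1$ assignments, and in which all domains have size at least $2^{20}\ell$.
If the system has no solution, then its incidence graph has a $K_{k+1}$ minor.
The order of the minor is best possible for every $k$ and every domain size.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem_general} with $t=k+1$, $r=1$, and $q=2^{20}\ell$; then~\eqref{eqn_condition} holds with equality.
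For the second statement, take $k$ variables and one constraint for each assignment to them.
As observed in the introduction, the incidence graph has no $K_{k+2}$ minor.
\end{proof}

\subsection{Monotone formulas and hypergraph coloring}
A hypergraph is \emph{2-colorable} if its vertices can be colored with two colors such that no edge is monochromatic.
Each edge is thus a Boolean constraint that forbids two assignments.
For $q=\ell=2$, condition~\eqref{eqn_condition} holds with $r=31$, since $2\cdot31\cdot32\cdot e<2^{13}$.

\begin{corollary}\label{cor_coloring}
If all edges of a hypergraph have size at least $t+29$ and its incidence graph has no $K_t$ minor, then it is 2-colorable.
\end{corollary}

In the plane, monotonicity lowers the threshold by one~\cite{pilz}.
The next theorem shows that our lower bound $t-2$ survives both monotonicity and the passage to coloring.
It uses a well-known hypergraph built from trees (see, e.g., Pach, Tardos, and T\'oth~\cite{ptt}).

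\begin{theorem}\label{thm_monotone}
For every $k\ge2$, there is an unsatisfiable monotone formula with clauses of width $k$ whose incidence graph has no $K_{k+2}$ minor.
The variable sets of its clauses form a hypergraph that is not 2-colorable.
\end{theorem}
\begin{proof}
The variables are the nodes of $k$ disjoint complete $k$-ary trees, in which every root-to-leaf path has $k$ nodes.
A \emph{sibling set} is the set of all roots, or the set of children of an inner node.
For each sibling set, we add a clause with negated literals, and for each root-to-leaf path, a clause with unnegated literals.
If every sibling set contains a false variable, then we can walk from a root to a leaf through false variables.
So the formula is unsatisfiable, and the same walk finds a monochromatic path in any 2-coloring without a monochromatic sibling set.

We give a tree decomposition with bags of size at most $k+1$, which rules out a $K_{k+2}$ minor.
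For a node $v$, let $P_v$ be the set of nodes on the path from its root to $v$, and let the bag $X_v$ consist of $P_v$ and the sibling clause containing~$v$.
For a sibling clause $s$ with parent $u$, we add the bag $P_u\cup\{s\}$, adjacent to $X_u$ and to the bags $X_v$ of the variables $v$ of~$s$.
For the sibling clause $s$ of the roots, we add the bag $\{s\}$, adjacent to the bags of the roots.
Finally, for each leaf $v$, we attach to $X_v$ a bag consisting of $P_v$ and the clause of that path.
\end{proof}

\subsection{Excluded subdivisions}\label{sec_subdivisions}
The proof of Lemma~\ref{lem_pyramid} contracts large connected sets.
This cannot be avoided, as the additive constant is lost when only subdivisions are excluded.

\begin{theorem}\label{thm_subdivision}
The largest width of an unsatisfiable formula whose incidence graph contains no subdivision of $K_t$ is $t+\Theta(\log t)$.
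\end{theorem}
\begin{proof}
For the upper bound, we use the greedy argument of~\cite{ekkos,oow}.
There is an absolute constant $a$ such that every graph on $n$ vertices without a subdivision of $K_t$ has at most $at^2n$ edges~\cite{bollobas_thomason,komlos_szemeredi}.
Let $t\ge3$, and let all clauses have width exactly $t-2+r$.
For a set $B'$ of variables, call a clause \emph{active} if it has at least $t-1$ neighbors in $B'$.
Go through the active clauses, and assign to each a pair of its neighbors in $B'$ that has not been assigned before.
This is always possible: otherwise, the current clause and $t-1$ of its neighbors would be the branch vertices of a subdivision of $K_t$.
The assigned pairs form a graph on $B'$ that has a subdivision in the incidence graph.
Hence there are at most $at^2|B'|$ active clauses, and if $B'\ne\emptyset$, some $v\in B'$ lies in at most $at^2(t+r)$ of them.

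Starting with all variables and with empty sets $S_c$, we repeatedly take such a variable $v$, add it to $S_c$ for each active clause $c$ containing it, and remove it from $B'$.
In the end, each $S_c$ has exactly $r$ elements, and each variable lies in at most $at^2(t+r)$ of these sets.
By the symmetric form of the Local Lemma, the formula is satisfiable if $e\cdot r\cdot at^2(t+r)\le2^r$.
This holds for some $r=O(\log t)$.

For the lower bound, suppose that $j=\lfloor\log(t-2)\rfloor\ge20$, and put $k=t+\lfloor j/2\rfloor$.
Take a complete binary tree of height~$k$.
Its inner nodes are the variables and its leaves are the clauses.
A leaf contains its $k$ proper ancestors, unnegated where the path to the leaf turns left and negated where it turns right.
Every assignment falsifies the leaf that is reached by turning left at false variables and right at true ones.

Suppose that the incidence graph contains a subdivision of $K_t$.
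A variable at height $i$ has degree $2^i$, so all branch variables have height greater than~$j$.
They therefore have at most $k-j-1<t-1$ proper ancestors.
Any two branch vertices are joined by $t-1$ internally disjoint paths, while two incomparable nodes of the tree are separated by their common ancestors.
So each branch variable is comparable with all other branch vertices.
It follows that there are at most $k-j$ branch variables, that the number $b$ of branch clauses satisfies $b\ge j/2\ge10$, and that each of the $t-b$ branch variables is an ancestor of all branch clauses.

Choose a node $u$ whose subtree contains at least $b/3$ and at most $2b/3$ of the branch clauses.
At least $2b^2/9$ paths of the subdivision join a branch clause in this subtree to one outside it.
Each of these paths has an interior vertex that is a proper ancestor of~$u$.
There are at most $k$ such ancestors, and $t-b$ of them are branch vertices.
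Thus $2b^2/9\le k-t+b\le2b$, which contradicts $b\ge10$.
\end{proof}

\section{Hardness below the threshold}\label{sec_hardness}
A single unsatisfiable instance suffices to make the problem hard.
We pad clauses with variables whose values are forced, as was done in~\cite{mansfield} for planar formulas and in~\cite{kst} for bounded occurrences.

\begin{theorem}\label{thm_jump}
Let $t\ge5$ and $k\ge3$.
If $k\le\kappa(t)$, then \textsc{$K_t$-Minor-Free $k$-SAT} is NP-complete; otherwise, all its instances are satisfiable.
For $k\le t-2$, it is NP-complete even for monotone formulas.
\end{theorem}
\begin{proof}
Let $k\le\kappa(t)$, and let $\psi$ be an unsatisfiable instance that becomes satisfiable when any clause is removed.
In one clause of $\psi$, replace one literal by a new unnegated variable~$z$.
The resulting formula $\psi_z$ is satisfiable, and $z$ is true in all its satisfying assignments.
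Its incidence graph arises from $G_\psi$ by deleting an edge and adding a leaf.

Given an instance of \textsc{Planar 3-SAT}~\cite{lichtenstein}, we pad each clause to width $k$ with literals $\neg z$, using a new copy of $\psi_z$ for each such literal.
The new formula is satisfiable if and only if the given one is.
Every block of its incidence graph is planar or isomorphic to a subgraph of $G_\psi$.
As $K_t$ is 2-connected and non-planar, there is no $K_t$ minor.

For $k\le t-2$, we can take $\psi$ to be monotone by Theorem~\ref{thm_monotone}.
Being unsatisfiable, $\psi$ has a clause with unnegated literals, and by modifying this clause we keep $\psi_z$ monotone.
Negating all literals gives a monotone formula that forces $z$ to be false.
We now reduce from \textsc{Monotone Planar 3-SAT} with at most three variables per clause, which is NP-complete~\cite{de_berg}.
Clauses with negated literals are padded using the first gadget, and the other clauses using the second.
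\end{proof}

In particular, monotone 3-SAT with exactly three variables per clause, which is trivial on planar incidence graphs, is NP-complete on incidence graphs without a $K_5$ minor.

\subsection{Remark: the additive constant}
Take two disjoint copies of an unsatisfiable formula and a new variable~$z$.
Add $z$ to all clauses of the first copy and $\neg z$ to all clauses of the second.
The result is unsatisfiable, its width has grown by one, and the order of its largest complete minor has grown by at most one.
Hence $\kappa(t+1)\ge\kappa(t)+1$.
Together with Theorem~\ref{thm_main}, this shows that $\kappa(t)-t$ is non-decreasing and bounded.

\begin{corollary}
There is an integer $\gamma$ with $-2\le\gamma\le27$ such that $\kappa(t)=t+\gamma$ for all sufficiently large~$t$.
\end{corollary}

We have made no effort to optimize the number $27$, but our proof does not reach the lower bound for Boolean variables.
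A minimal unsatisfiable formula has more clauses than variables~\cite{aharoni_linial}, so the theorem of~\cite{csss} quoted in the introduction gives $\kappa(6)\le5$.
In view of Theorem~\ref{thm_large}, we conjecture that $\gamma=-2$, that is, that the incidence graph of every unsatisfiable formula of width $k$ has a $K_{k+1}$ minor.

\begin{thebibliography}{99}
\small

\bibitem{aharoni_linial}
R.~Aharoni and N.~Linial.
Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas.
\emph{J. Combin. Theory Ser. A}, 43:196--204, 1986.

\bibitem{beck_fiala}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem{de_berg}
M.~de~Berg and A.~Khosravi.
Optimal binary space partitions for segments in the plane.
\emph{Int. J. Comput. Geom. Appl.}, 22:187--205, 2012.

\bibitem{bollobas_thomason}
B.~Bollob\'as and A.~Thomason.
Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs.
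\emph{European J. Combin.}, 19:883--887, 1998.

\bibitem{csss}
M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl.
Bipartite graphs with no $K_6$ minor.
\emph{J. Combin. Theory Ser. B}, 164:68--104, 2024.

\bibitem{ekkos}
K.~Edwards, D.~Y. Kang, J.~Kim, S.~Oum, and P.~Seymour.
A relative of Hadwiger's conjecture.
\emph{SIAM J. Discrete Math.}, 29:2385--2388, 2015.

\bibitem{erdos_lovasz}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{gst}
H.~Gebauer, T.~Szab\'o, and G.~Tardos.
The Local Lemma is asymptotically tight for SAT.
\emph{J. ACM}, 63(5):43, 2016.

\bibitem{hadwiger}
H.~Hadwiger.
\"Uber eine Klassifikation der Streckenkomplexe.
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem{karve}
V.~Karve and A.~N. Hirani.
The complete set of minimal simple graphs that support unsatisfiable 2-CNFs.
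arXiv:1812.10849, 2018.

\bibitem{komlos_szemeredi}
J.~Koml\'os and E.~Szemer\'edi.
Topological cliques in graphs II.
\emph{Combin. Probab. Comput.}, 5:79--90, 1996.

\bibitem{kostochka}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4:307--316, 1984.

\bibitem{kst}
J.~Kratochv\'il, P.~Savick\'y, and Zs.~Tuza.
One more occurrence of variables makes satisfiability jump from trivial to NP-complete.
\emph{SIAM J. Comput.}, 22:203--210, 1993.

\bibitem{lichtenstein}
D.~Lichtenstein.
Planar formulae and their uses.
\emph{SIAM J. Comput.}, 11:329--343, 1982.

\bibitem{mader}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.}, 174:265--268, 1967.

\bibitem{mansfield}
A.~Mansfield.
Determining the thickness of graphs is NP-hard.
\emph{Math. Proc. Cambridge Philos. Soc.}, 93:9--23, 1983.

\bibitem{moser_tardos}
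R.~A. Moser and G.~Tardos.
A constructive proof of the general Lov\'asz Local Lemma.
\emph{J. ACM}, 57(2):11, 2010.

\bibitem{norin_postle}
S.~Norin and L.~Postle.
Connectivity and choosability of graphs with no $K_t$ minor.
\emph{J. Combin. Theory Ser. B}, 158:283--300, 2023.

\bibitem{openai_counter}
OpenAI.
A counterexample to Hadwiger's conjecture.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{openai_linear}
OpenAI.
A linear list-coloring bound in terms of the Hadwiger number.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{oow}
P.~Ossona de Mendez, S.~Oum, and D.~R. Wood.
Defective colouring of graphs excluding a subgraph or minor.
\emph{Combinatorica}, 39:377--410, 2019.

\bibitem{ptt}
J.~Pach, G.~Tardos, and G.~T\'oth.
Indecomposable coverings.
\emph{Canad. Math. Bull.}, 52:451--463, 2009.

\bibitem{pilz}
A.~Pilz.
Planar 3-SAT with a clause/variable cycle.
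\emph{Discrete Math. Theor. Comput. Sci.}, 21(3):\#18, 2019.

\bibitem{steiner_list}
R.~Steiner.
Improved lower bound for the list chromatic number of graphs with no $K_t$ minor.
\emph{Combin. Probab. Comput.}, 31:1070--1075, 2022.

\bibitem{steiner_hyper}
R.~Steiner.
Coloring hypergraphs with excluded minors.
\emph{European J. Combin.}, 120, 2024.

\bibitem{thomason}
A.~Thomason.
The extremal function for complete minors.
\emph{J. Combin. Theory Ser. B}, 81:318--338, 2001.

\bibitem{tovey}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Appl. Math.}, 8:85--89, 1984.

\end{thebibliography}

\end{document}
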